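\documentclass{amsart}

\usepackage{enumerate}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem*{thmnn}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\FE}{FE}
\DeclareMathOperator{\MCF}{MCF}
\DeclareMathOperator{\RS}{RS}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\fp}{fp}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\C{\mathbb{C}}
\newcommand\h{\mathbb{H}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ol}{\overline}

\begin{document}

\title[Period functions for geometrically finite groups]{Period functions for geometrically finite Fuchsian groups: a transfer operator approach with optimal regularity}
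\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every non-elementary, finitely generated, non-cocompact Fuchsian group and every finite-dimensional unitary twist, we identify the Maass cusp forms and the resonant states with $1$-eigenfunctions of a finite-term transfer operator. Only H\"older regularity is required of these eigenfunctions, and we determine the critical exponent.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Gamma$ be a Fuchsian group acting on the hyperbolic plane $\h$. Two classes of automorphic Laplace eigenfunctions with eigenvalue $s(1-s)$ are central to the spectral theory of $\Gamma\backslash\h$. Maass cusp forms decay rapidly in the cusps. Resonant states may have a term $y^{1-s}$ in each cusp; for lattices they include the residual spectrum. In the funnels, if there are any, both are required to behave like $y^s$.

For $\Gamma_0(p)$, $p$ prime, and $0<\Rea s<1$, Pohl \cite{Pohl_p} showed that the Maass cusp forms correspond to the real-analytic $1$-eigenfunctions of a finite-term transfer operator that satisfy certain smooth gluing conditions. We extend this result to all groups of finite type with non-compact quotient, apart from the elementary ones, and we reduce the regularity requirement as far as possible.

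\begin{thmnn}
Let $\Gamma$ be a non-elementary, finitely generated Fuchsian group which is not cocompact, let $\delta$ be its exponent of convergence, and let $\chi$ be a finite-dimensional unitary representation of $\Gamma$. There is a cross section for the geodesic flow on $\Gamma\backslash\h$ whose $\chi$-twisted transfer operators $\mc L_s$ are finite-term and have the following properties for all $s\in\C$ with $2s\notin-\N_0$ and all
\[
 \alpha>\max\{0,\ \delta-\Rea s,\ -2\Rea s\}.
\]
\begin{enumerate}[{\rm (i)}]
\item The space of Maass cusp forms for $(\Gamma,\chi)$ with parameter $s$ is isomorphic to the space of $1$-eigenfunctions of $\mc L_s$ which are $C^\alpha$ up to the boundary of their domain.
\item If $s\neq\frac12$ and simple poles are admitted at the cuspidal boundary points, one obtains the space of resonant states instead.
\item The eigenfunctions in {\rm (i)} and {\rm (ii)} form finite-dimensional spaces and are automatically real-analytic in the interior. In contrast, for $0<\alpha'<\delta-\Rea s$ the $1$-eigenfunctions of class $C^{\alpha'}$ form a space of infinite dimension.
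\end{enumerate}
\end{thmnn}

The precise statements are Theorems~\ref{main} and~\ref{sharp}. The bound $-2\Rea s$ matters only for $\Rea s<-\delta$, and it cannot be lowered either (Remark~\ref{othersharp}). For lattices we have $\delta=1$, so on the line $\Rea s=\frac12$ the critical H\"older exponent is $\frac12$. For $\Gamma_0(p)$ we recover the operator of \cite{Pohl_p}, and the analyticity and gluing conditions imposed there become consequences of H\"older continuity.

In Section~\ref{sec_setup} we construct the cross section from an ideal tessellation and define the period functions. In Section~\ref{sec_proof} we prove the isomorphisms. Instead of parabolic cohomology we use invariant distributions on the limit set, and the main step is to reconstruct such a distribution from finite jets of a period function. Section~\ref{sec_rough} treats low regularity and returns to $\Gamma_0(p)$.

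Period functions for $\PSL_2(\Z)$ are due to Lewis and Zagier \cite{LZ}; see \cite{DH} for subgroups of finite index and \cite{MP} for cofinite Hecke triangle groups. The most general previous result for lattices known to us is \cite{Pohl_gen}. It assumes a geometric condition on a Ford domain, which can fail, and it concerns untwisted cusp forms. Like \cite{Pohl_p}, it rests on the cohomological description of cusp forms by Bruggeman, Lewis and Zagier \cite{BLZ}, which holds for all lattices and also has versions with non-analytic coefficients. For infinite area with cusps, Bruggeman and Pohl \cite{BP} treat Hecke triangle groups for $0<\Rea s<1$. Our two classes of eigenfunctions are their cuspidal and resonant funnel forms. They also cover forms of arbitrary growth in the cusp, and \cite{BCP} covers real weights and unitary twists for $\mathrm{SL}_2(\Z)$; neither direction is pursued here. For $\PSL_2(\Z)$, Baumgartner \cite{Baum} studied Mayer's infinite-term operator and the Lewis equation in H\"older spaces, and showed in particular that any exponent above $\frac12$ suffices for the point spectrum belonging to cusp forms.

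Several ingredients are borrowed. Integrating $|t-r|^{-2s}$ against a boundary distribution over an arc appears in \cite{LZ,Brug} and, for cocompact groups, in \cite{LT}. Invariant distributions on the limit set are used for convex cocompact groups in \cite{BO}. Our treatment of periodic distributions at a cusp is the canonical extension of \cite{MS}. The reconstruction by Riemann sums of jets is modelled on the $p$-adic construction of Amice--V\'elu and Vishik \cite{AV,Vishik}.

\section{Tessellations, transfer operators and period functions}\label{sec_setup}

We fix $\Gamma$ and $\chi\colon\Gamma\to\mathrm U(V)$, $V\neq0$, as in the main theorem and write $\sigma=\Rea s$. The group $G=\PSL_2(\R)$ acts on the upper half plane $\h=\{z=x+iy\mid y>0\}$ and on $P^1(\R)$. Let $\Lambda$ be the limit set of $\Gamma$, let $\Omega=P^1(\R)\setminus\Lambda$ be the set of \emph{ordinary} points, and let $\mc C$ be the set of \emph{cuspidal} points, that is, of parabolic fixed points. We put
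\[
 \rho(g)=\|g\|^{-2}=\exp(-\dist(i,g.i)),
\]
so that by the definition of $\delta$
\begin{equation}\label{poincare}
 \sum_{\gamma\in\Gamma}\rho(\gamma)^\beta<\infty\qquad\text{for $\beta>\delta$.}
\end{equation}
We use the standard structure theory of finitely generated Fuchsian groups \cite[Chapter~10]{Beardon}. In particular, Dirichlet domains are finite-sided, and $X=\Gamma\backslash(\h\cup\Omega\cup\mc C)$ is a compact surface with boundary $\Gamma\backslash\Omega$ and with finitely many cusps and elliptic points.

\subsection{Ideal tessellations}
An \emph{ideal tessellation} for $\Gamma$ is a nonempty $\Gamma$-invariant set of pairwise disjoint complete geodesics, the \emph{edges}, such that
\begin{itemize}
\item there are finitely many $\Gamma$-orbits of edges,
\item all endpoints of edges lie in $\mc C\cup\Omega$,
\item each component of the complement of the edges, called a \emph{tile}, has finitely many sides.
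\end{itemize}
For lattices one may take an Epstein--Penner decomposition \cite{EP}. In general we use the usual straightening of a system of arcs.

\begin{prop}
There exists an ideal tessellation for $\Gamma$.
\end{prop}

\begin{proof}
Mark the cusps of $X$ and one point on each boundary circle. As $\Gamma$ is not cocompact, some point is marked. Choose a cell decomposition of $X$ whose vertices are the marked points and whose $1$-cells avoid the elliptic points. By adding $1$-cells we achieve that each $2$-cell contains at most one elliptic point. Lift the decomposition to $\h\cup\Omega\cup\mc C$. The lifted $2$-cells are topological polygons with finitely many sides. The lifted $1$-cells do not cross, so their pairs of endpoints do not separate each other in $P^1(\R)$. Replace each lifted $1$-cell with distinct endpoints by the geodesic with these endpoints. This gives a nonempty invariant set of disjoint geodesics with the first two properties.

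Take one of these geodesics and one of its two sides. Among the finitely many lifted $1$-cells with the same endpoints, consider the outermost one on this side. If it is the arc of $P^1(\R)$ on this side, then the adjacent tile is a half plane. Otherwise it is followed by a lifted $2$-cell $Q$ with a further vertex on this side. The vertices of $Q$ span a finite ideal polygon whose sides are edges. No edge meets the interior of this polygon, since the corresponding $1$-cell would cross $Q$. Hence the polygon is the adjacent tile. Every tile is adjacent to some edge, so the third property holds.
\end{proof}

From now on we fix any ideal tessellation. An \emph{oriented edge} $e$ is an edge with one of its sides declared to be the front, and $\bar e$ is the same edge with the other orientation. Let $E$ be the set of oriented edges. We denote by $I_e\subset P^1(\R)$ the open arc in front of $e$, and by $J_e=I_{\bar e}$ the open arc behind $e$. We need three facts.

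\begin{enumerate}
\item[(T1)] A compact subset of $\h\cup\Omega$ meets the closures of only finitely many edges. The action of $\Gamma$ on $E$ is free, and tiles have finite stabilizers.
\item[(T2)] Every cuspidal point is an endpoint of an edge.
\item[(T3)] The closure of a tile meets $P^1(\R)$ only in ordinary points and in finitely many cuspidal points. Each of the latter is an endpoint of exactly two sides of the tile.
\end{enumerate}

For (T1), note that an edge consists of a relatively compact subset of $\h\cup\Omega$ and at most two rays into cusps, and that hyperbolic elements fix no point of $\mc C\cup\Omega$. If (T2) failed, a small horoball at a cuspidal point would lie in a tile, which would then have an infinite stabilizer. For (T3), a tile contains only finitely many points of an orbit, so any open arc in its ideal boundary lies in $\Omega$. The endpoints of such an arc are not cuspidal, because $\Lambda$ accumulates at a cuspidal point from both sides.

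For $d,e\in E$ we write $d\to e$ if $d\neq\bar e$ and the tile in front of $d$ is the tile behind $e$. The arcs $J_d$ with $d\to e$ are disjoint subarcs of $J_e$, and $I_e\subseteq I_d$. We set
\[
 E_0(e)=\{e\},\qquad E_{n+1}(e)=\{d\mid d\to d'\text{ for some }d'\in E_n(e)\}.
\]
These finite sets are pairwise disjoint, and $d'$ is determined by $d$, because each edge separates $\h$.

\subsection{Cross section}
Let $\Sigma\subset E$ be a set of representatives for the finite set $\Gamma\backslash E$. For $e\in\Sigma$ let $C'_e$ be the set of unit tangent vectors which are based on $e$ and point to its front. The image of $\bigcup_{e\in\Sigma}C'_e$ in the unit tangent bundle of $\Gamma\backslash\h$ is our cross section. Intersections with it are discrete in time by (T1), and every periodic geodesic meets it by (T3).

If a geodesic crosses $d$ towards the front and ends in $I_e$, where $d\to e$, then the next edge it crosses is $e$. On forward endpoints the first return map therefore induces the partially defined self-map $F$ of $\bigcup_{e\in\Sigma}I_e\times\{e\}$ given by
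\[
 F(t,d)=(\gamma^{-1}.t,e)\qquad\text{if $d,e\in\Sigma$, $d\to\gamma.e$ and $t\in\gamma.I_e$.}
\]
It has finitely many branches.

\subsection{Transfer operators}\label{sec_to}
For $g\in G$, $\gamma\in\Gamma$ and $V$-valued functions $\varphi$ on subsets of $\R$ we put
\[
 \big(\tau_s(g^{-1})\varphi\big)(t)=g'(t)^s\varphi(g.t),\qquad \gamma\cdot\varphi=\chi(\gamma)\tau_s(\gamma)\varphi.
\]
Regularity and jets of $\varphi$ at $\infty$ always refer to $|t|^{2s}\varphi(t)$ as a function of $1/t$. With this convention, $\tau_s$ preserves all regularity classes. Norms are those of the function $(1+t^2)^s\varphi(t)$ on the circle $P^1(\R)$. In this normalization $g'(t)$ is replaced by the derivative with respect to angle,
\[
 Dg(t)=\|gv\|^{-2},
\]
where $v\in\R^2$ is a unit vector representing $t$.

A vector $(f_e)_{e\in\Sigma}$ of functions $f_e\colon I_e\to V$ extends uniquely to a family $f=(f_e)_{e\in E}$ which is \emph{equivariant}, meaning that $f_{\gamma.e}=\gamma\cdot f_e$. The transfer operator of $F$ with weight $|F'|^{-s}$ and twist $\chi$ then takes the form
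\[
 (\mc L_sf)_e=\sum_{d\to e}f_d\quad\text{on $I_e$.}
\]
In terms of $\Sigma$ this is a finite matrix whose entries are finite sums of operators $\chi(\gamma)\tau_s(\gamma)$.

\subsection{Period functions}
For $\alpha>0$ write $\alpha=N+\alpha_0$ with $N\in\N_0$ and $0<\alpha_0\le1$. A function is $C^\alpha$ if it is $C^N$ and its $N$-th derivative is H\"older continuous with exponent $\alpha_0$. Let $\FE_s^{\alpha,0}$ be the space of equivariant families $f$ such that
\begin{enumerate}
\item[(PF1)] $f=\mc L_sf$,
\item[(PF2)] each $f_e$ is $C^\alpha$ on the closed arc $\ol{I_e}$.
\end{enumerate}
The larger space $\FE_s^{\alpha,1}$ is defined in the same way, except that $f_e$ may have a \emph{simple pole} at each cuspidal endpoint of $I_e$. If this endpoint is moved to $\infty$ by an element of $G$, this means that
\[
 f_e(t)=|t|^{-2s}\big(ct+\Psi(1/t)\big)
\]
near $\infty$, with $c\in V$ and with $\Psi$ of class $C^\alpha$ up to $0$.

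On the spectral side we consider smooth functions $u\colon\h\to V$ with
\[
 -y^2(\partial_x^2+\partial_y^2)u=s(1-s)u,\qquad u(\gamma.z)=\chi(\gamma)u(z)\quad(\gamma\in\Gamma).
\]
Such a function is a \emph{resonant state} if for every $g\in G$
\begin{enumerate}[(a)]
\item $y^{-s}u(g.z)$ extends smoothly to $\h\cup(\R\cap g^{-1}.\Omega)$, and
\item if $g.\infty$ is cuspidal, there is $c\in V$ such that $u(g.z)=cy^{1-s}+O(y^{-A})$ as $y\to\infty$, for every $A$ and uniformly in $x$.
\end{enumerate}
It is a \emph{Maass cusp form} if always $c=0$. We denote the two spaces by $\RS_s$ and $\MCF_s$. For lattices, (a) is void and $\MCF_s$ is the usual space of cusp forms.

\begin{thm}\label{main}
Let $2s\notin-\N_0$ and $\alpha>\max\{0,\delta-\sigma,-2\sigma\}$. Then there are linear isomorphisms
\[
 \FE_s^{\alpha,0}\cong\MCF_s\qquad\text{and, if $s\neq\tfrac12$,}\qquad\FE_s^{\alpha,1}\cong\RS_s.
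\]
These spaces have finite dimension and do not depend on $\alpha$. For each of their elements $f$, the function $f_e$ is real-analytic on $I_e$ and, apart from the poles, smooth on $\ol{I_e}$. If $\Gamma$ is a lattice and $f\in\FE_s^{\alpha,0}$, then the function
\begin{equation}\label{glue}
 \begin{cases} f_e&\text{on $I_e$}\\ -f_{\bar e}&\text{on $J_e$}\end{cases}
\end{equation}
extends smoothly to $P^1(\R)$.
\end{thm}

We call the elements of these spaces \emph{period functions}.

\section{Period functions and Laplace eigenfunctions}\label{sec_proof}

Throughout this section $2s\notin-\N_0$. In Section~\ref{sec_distr} we describe $\MCF_s$ and $\RS_s$ by invariant distributions. In Section~\ref{sec_fine} we match these distributions with period functions. Both steps are constructive.

\subsection{Laplace eigenfunctions as invariant distributions}\label{sec_distr}
Let $\mc V_s$ be the space of scalar functions which are smooth on $P^1(\R)$ in the sense of Section~\ref{sec_to}. A \emph{distribution} is a continuous linear map $\mu\colon\mc V_s\to V$. We let $(g\mu)(\varphi)=\mu(\tau_s(g^{-1})\varphi)$ for $g\in G$, and $\gamma\cdot\mu=\chi(\gamma)(\gamma\mu)$ for $\gamma\in\Gamma$. We call $\mu$ \emph{invariant} if $\gamma\cdot\mu=\mu$ for all $\gamma\in\Gamma$. With $r$ as the variable of the test function, define
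\[
 P\mu(z)=\mu\big(y^s|z-r|^{-2s}\big)\quad(z\in\h),\qquad K\mu(t)=\mu\big(|t-r|^{-2s}\big)\quad(t\notin\supp\mu).
\]
The identity $|g.z-g.r|^2=|g'(z)|\,g'(r)\,|z-r|^2$ gives
\[
 P(g\mu)(g.z)=P\mu(z),\qquad K(g\mu)=\tau_s(g)K\mu.
\]

\begin{thm}[{\cite[Introduction, \S4]{Helgason}, \cite{vdBS}}]\label{poisson}
For $s\notin-\N_0$, the Poisson transform $P$ is a bijection from the space of distributions onto the space of Laplace eigenfunctions $u\colon\h\to V$ with eigenvalue $s(1-s)$ that satisfy $|u(z)|\le C\exp(A\dist(i,z))$ for some $A,C$.
\end{thm}

If $\nu$ has compact support in $\R$, then for large $|t|$
\[
 K\nu(t)=|t|^{-2s}\sum_{j\ge0}\frac{(2s)_j}{j!}\,\nu(r^j)\,t^{-j},
\]
and none of the Pochhammer symbols $(2s)_j$ vanishes. Together with $G$-equivariance and the density of polynomials, this gives the first two of the following facts. The third follows by expanding the kernels in powers of $1/r$.

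\begin{enumerate}
\item[(K1)] $K\nu$ is real-analytic off $\supp\nu$. If $\supp\nu\subseteq\ol{J_e}$ and $K\nu=0$ on $I_e$, then $\nu=0$.
\item[(K2)] If $\infty\notin\supp\nu$, the $N$-jet of $K\nu$ at $\infty$ vanishes if and only if $\nu$ annihilates the polynomials of degree at most $N$. For $r\ne t$, each $N$-jet at $t$ is the jet of $K\nu$ for a unique $\nu$ of order at most $N$ supported at $r$. This $\nu$ depends continuously on $t$ and on the jet.
\item[(K3)] If $\nu$ is supported at $\infty$, then $K\nu$ is a polynomial in $t$, and $y^{-s}P\nu$ is a polynomial in $x,y$.
\end{enumerate}

We write $B(s)$ for the meromorphic continuation of $\int_\R(1+r^2)^{-s}dr$, which is the beta function at $(\frac12,s-\frac12)$. The function $(2s-1)B(s)$ is finite and nonzero for $2s\notin-\N_0$.

\begin{lemma}\label{funnel}
Let $U\subseteq\R$ be open. A distribution $\mu$ vanishes on $U$ if and only if $y^{-s}P\mu$ extends smoothly to $\h\cup U$.
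\end{lemma}

\begin{proof}
If $\mu$ vanishes on $U$, then $y^{-s}P\mu(z)=\mu\big(((x-r)^2+y^2)^{-s}\big)$ is smooth up to $U$. For the converse let $\varphi\in C_c^\infty(U)$. By what we just showed, we may multiply $\mu$ by a cutoff function equal to $1$ near $\supp\varphi$, and so assume that $\mu$ has compact support in $\R$. Then
\[
 \Phi(y)=\int_\R\varphi(x)\,y^{-s}P\mu(x+iy)\,dx=\int_\R\psi(x)(x^2+y^2)^{-s}dx
\]
is smooth up to $y=0$, where $\psi(x)=\mu(\varphi(\cdot+x))$ is smooth and compactly supported. Choose $n\geq1$ with $2\sigma+n>1$. The function $q_n(x)=\partial_y^n(x^2+y^2)^{-s}|_{y=1}$ is $O(|x|^{-2\sigma-n})$, and hence
\[
 y^{2s+n-1}\Phi^{(n)}(y)=\int_\R\psi(yx)q_n(x)\,dx\longrightarrow\psi(0)\int_\R q_n(x)\,dx\qquad(y\to0).
\]
The left hand side tends to $0$. Differentiating $\int(x^2+y^2)^{-s}dx=B(s)y^{1-2s}$ and continuing analytically in $s$, we find $\int q_n=(-1)^n(2s-1)B(s)(2s)_{n-1}\neq0$. Thus $\mu(\varphi)=\psi(0)=0$.
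\end{proof}

\textbf{Cutting at a cusp.}
Let $\mu$ be invariant and let $\xi$ be cuspidal. We conjugate $\Gamma$ so that $\xi=\infty$, with stabilizer generated by $T\colon r\mapsto r+\ell$. On $\R$ we have $\mu(r+\ell)=\chi(T)\mu(r)$. Since $\chi(T)$ is unitary,
\[
 \mu|_\R=a+\sum_{\kappa\neq0}a_\kappa\exp(i\kappa r),
\]
where $\kappa$ runs through finitely many cosets of $\frac{2\pi}{\ell}\Z$ in $\R$ and the $a_\kappa$ grow at most polynomially. For large $n$, the function $M_n(r)=\sum_{\kappa\ne0}(i\kappa)^{-n}a_\kappa\exp(i\kappa r)$ is continuous and bounded. For $\theta\in C^\infty(\R)$ which is constant near $-\infty$ and constant near $+\infty$, we define a distribution by
\begin{equation}\label{cut}
 \mu^\theta(\varphi)=a\,\fp\!\int_\R\theta\varphi\,dr+(-1)^n\int_\R M_n\,(\theta\varphi)^{(n)}\,dr\qquad(\varphi\in\mc V_s).
\end{equation}
The last integral converges for large $n$, and integration by parts shows that the last term does not depend on $n$. The finite part $\fp$ is the constant term in the asymptotic expansion of $\int_{-Y}^Y$ as $Y\to\infty$. The other terms are multiples of $Y^{1-2s-j}$, $j\in\N_0$, with $\log Y$ in place of $Y^0$ if $s=\frac12$.

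The distribution $\mu^\theta$ is linear in $\theta$, restricts to $\theta\mu$ on $\R$, and has compact support in $\R$ if $\theta$ does. So its germ at $\infty$ depends only on the two limits of $\theta$. The germs for the limits $(1,0)$ and $(0,1)$ are the two \emph{one-sided germs} of $\mu$ at $\xi$. If $s\neq\frac12$, no exponent $1-2s-j$ is zero, and hence the finite part is compatible with affine substitutions. Consequently, if $s\ne\frac12$ or $a=0$, the one-sided germs do not depend on the conjugation. Finally, taking $\theta=1$, we see that
\[
 \omega=\mu-\mu^1
\]
is supported at $\infty$. We call $a$ and $\omega$ the \emph{mean} and the \emph{defect} of $\mu$ at $\xi$. Let
\[
 p_s(y)=B(s)y^{1-s},\quad k_s(t)=\frac{t^{1-2s}}{2s-1}\qquad(s\neq\tfrac12),
\]
and let $p_{1/2}(y)=2y^{1/2}\log(2/y)$ and $k_{1/2}(t)=-\log t$.

\begin{lemma}\label{cusp}
In this situation the following hold.
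\begin{enumerate}[{\rm (i)}]
\item $P\mu(z)=P\omega(z)+a\,p_s(y)+O(y^{-A})$ as $y\to\infty$, for every $A$.
\item Let $\theta=1$ near $-\infty$ and $\theta=0$ near $+\infty$. Then for large $t>0$
\[
 K\mu^\theta(t)=a\,k_s(t)+t^{-2s}\Phi(1/t)
\]
with $\Phi$ smooth up to $0$. If $a=0$, the function which equals $K\mu^\theta$ near $+\infty$ and $-K\mu^{1-\theta}$ near $-\infty$ is smooth at $\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), insert $\varphi(r)=y^s|z-r|^{-2s}$ and $\theta=1$ into \eqref{cut}. The finite part equals $p_s(y)$, by analytic continuation in $s$ or, for $s=\frac12$, by direct computation. The second term is $O(y^{1-\sigma-n})$ for every large $n$.

For (ii), we have $\fp\int_{-\infty}^0(t-r)^{-2s}dr=k_s(t)$, and $\theta-1_{(-\infty,0)}$ has compact support. So the first term of \eqref{cut} contributes $a\,k_s(t)$ plus a function which is analytic at $\infty$. The second term contributes
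\[
 K\beta_n(t)+(-1)^n(2s)_n\int_\R\theta(r)M_n(r)(t-r)^{-2s-n}\,dr,
\]
where the distribution $\beta_n(\varphi)=(-1)^n\int M_n\big((\theta\varphi)^{(n)}-\theta\varphi^{(n)}\big)dr$ has compact support in $\R$. The $j$-th derivative of the last integral is $O(t^{1-2\sigma-n-j})$. After multiplication by $t^{2s}$, its $j$-th derivative with respect to $w=1/t$ is therefore $O(w^{n-1-j})$. Hence $\Phi$ is $C^{n-2}$ up to $0$ for every large $n$. Replacing $\theta$ by $1-\theta$ turns $\beta_n$ into $-\beta_n$. For $a=0$, both one-sided functions thus have the same $(n-2)$-jet at $\infty$ as $K\beta_n$.
\end{proof}

For $s\ne\frac12$ let $\mc D_s^1$ be the space of invariant distributions with support in $\Lambda$ whose defect vanishes at every cuspidal point. For all $s$ let $\mc D_s^0$ be the space of invariant distributions with support in $\Lambda$ whose defect and mean vanish at every cuspidal point.

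\begin{prop}\label{distr}
The map $P$ restricts to isomorphisms $\mc D_s^0\to\MCF_s$ and, for $s\neq\frac12$, $\mc D_s^1\to\RS_s$.
\end{prop}

\begin{proof}
A Dirichlet domain reaches $P^1(\R)$ only in finitely many cuspidal points and in a compact subset of $\Omega$. By (a) and (b), each $u\in\RS_s$ satisfies an exponential bound as in Theorem~\ref{poisson} on this domain. The bound extends to $\h$, because $|u|$ is $\Gamma$-invariant and the domain contains a point of each orbit closest to its center. Hence $u=P\mu$ for a unique $\mu$, and $\mu$ is invariant.

Now let $\mu$ be any invariant distribution. By Lemma~\ref{funnel}, condition (a) for $P\mu$ is equivalent to $\supp\mu\subseteq\Lambda$. By Lemma~\ref{cusp} and (K3), at a cusp we have
\[
 P\mu(z)=y^sq(x,y)+a\,p_s(y)+O(y^{-A})
\]
with a polynomial $q$, and $q=0$ if and only if $\omega=0$ by the injectivity of $P$. If $s\neq\frac12$, the exponent $1-s$ is not in $s+\N_0$. So (b) is equivalent to $\omega=0$, and then $c=aB(s)$ with $B(s)\neq0$. If $s=\frac12$, the logarithm in $p_{1/2}$ shows that rapid decay is equivalent to $\omega=0$ and $a=0$.
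\end{proof}

\subsection{Period functions and invariant distributions}\label{sec_fine}
Let $j=0$, or let $j=1$ and $s\ne\frac12$. For $\mu\in\mc D_s^j$ and $e\in E$ we define a distribution $\mu_e$ locally. It equals $\mu$ on $J_e$, and it vanishes on $I_e$ and near ordinary endpoints of $e$. At a cuspidal endpoint, its germ is the one-sided germ of $\mu$ on the side of $J_e$. We set
\[
 f(\mu)=\big(K\mu_e|_{I_e}\big)_{e\in E}.
\]

\begin{thm}\label{fine}
For $\alpha>\max\{0,\delta-\sigma,-2\sigma\}$, the map $\mu\mapsto f(\mu)$ is a linear isomorphism $\mc D_s^j\to\FE_s^{\alpha,j}$.
\end{thm}

We prove this in Propositions~\ref{forward}, \ref{reconstruct} and~\ref{backward}.

\begin{prop}\label{forward}
Let $\mu\in\mc D_s^j$. Then $f(\mu)\in\FE_s^{\alpha,j}$ for every $\alpha>0$, and $f(\mu)$ has the regularity properties stated in Theorem~\ref{main}. The map $\mu\mapsto f(\mu)$ is injective.
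\end{prop}

\begin{proof}
The one-sided germs do not depend on choices, so $\mu_{\gamma.e}=\gamma\cdot\mu_e$. We claim that
\begin{equation}\label{additive}
 \mu_e=\sum_{d\to e}\mu_d.
\end{equation}
This is a local statement. It is clear on $I_e$, on each $J_d$ and on $\Omega$. By (T3), only the cuspidal vertices of the tile behind $e$ remain. If such a vertex is an endpoint of $e$, it is an endpoint of exactly one $d\to e$, and $\mu_d$ and $\mu_e$ have the same germ there. Otherwise two arcs $J_d$ meet there from opposite sides, and the two one-sided germs add up to the germ of $\mu$, since the defect vanishes. This proves \eqref{additive}, and in the same way $\mu_e+\mu_{\bar e}=\mu$. Hence $f=f(\mu)$ is an equivariant $1$-eigenfunction, and by (K1) it determines $\mu$.

By (K1), $f_e$ is analytic on $I_e$ and across ordinary endpoints. Move a cuspidal endpoint to $\infty$, and assume by symmetry that $J_e=(-\infty,r_0)$. With $\theta$ as in Lemma~\ref{cusp}(ii), we have $\mu_e=\mu^\theta+\nu$ and $\mu_{\bar e}=\mu^{1-\theta}-\nu$, where $\nu$ has compact support in $\R$. The lemma shows that $f_e$ is smooth up to $\infty$ apart from the simple pole $a\,k_s(t)$. For $j=0$ we have $a=0$, and the lemma also shows that \eqref{glue} is smooth at $\infty$.
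\end{proof}

The next proposition is the central step.

\begin{prop}\label{reconstruct}
Let $\alpha>\max\{0,\delta-\sigma\}$ and $f\in\FE_s^{\alpha,j}$. For each $e\in E$ there is a unique distribution $\mu_e$ supported in $\ol{J_e}$ with $f_e=K\mu_e$ on $I_e$. The family $(\mu_e)$ is equivariant and satisfies \eqref{additive}.
\end{prop}

\begin{proof}
Uniqueness follows from (K1), and it implies the last assertion. We prove existence in four steps.

\emph{Step 1: Removing the poles.} We construct an equivariant family $(\lambda_e)$ of distributions with $\supp\lambda_e\subseteq\ol{J_e}$ such that
\[
 h_e=f_e-K\lambda_e\ \text{ is $C^\alpha$ on $\ol{I_e}$},\qquad \eta_e=\sum_{d\to e}\lambda_d-\lambda_e\ \text{ has support in $J_e$.}
\]
For $j=0$ take $\lambda_e=0$. Let $j=1$ and $e\in\Sigma$. Move a cuspidal endpoint of $e$ to $\infty$, say with $J_e=(-\infty,r_0)$; the other case is symmetric. For $b<r_0$, the functional $\fp\int_{-\infty}^b$ has the $K$-transform $(t-b)^{1-2s}/(2s-1)$. So exactly one $V$-valued multiple of it has a $K$-transform with the same pole as $f_e$. Let $\lambda_e$ be the sum of these multiples over the cuspidal endpoints of $e$, and extend equivariantly to $E$.

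Since the finite part is compatible with affine substitutions, the germ of $\lambda_e$ at a cuspidal endpoint $\xi$ is determined by the pole of $f_e$ at $\xi$. Let $d\to e$ be the edge which also ends in $\xi$. By (PF1), $f_e-f_d$ is $C^\alpha$ up to $\xi$, so $f_e$ and $f_d$ have the same pole. Hence $\eta_e$ vanishes near $\xi$. Near ordinary points of $\partial J_e$ all terms of $\eta_e$ vanish.

\emph{Step 2: Approximation by point distributions.} Fix $e$ and conjugate $\Gamma$ so that $\infty\in I_e$. Then $J_e$ is a bounded interval. Let $\mc B=\bigcup_nE_n(e)$, and choose within $\mc B$ representatives for the finitely many $\Gamma$-orbits that meet $\mc B$. Write each $d\in\mc B$ as $d=\gamma.d_0$ with a representative $d_0$, and put $\rho_d=\rho(\gamma)$. By \eqref{poincare},
\begin{equation}\label{summable}
 \sum_{d\in\mc B}\rho_d^{\sigma+\alpha}<\infty.
\end{equation}
All implied constants below are independent of $d$.

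Let $C\subset I_e$ and $C_0\subset J_{d_0}$ be nondegenerate compact arcs. We claim that
\begin{equation}\label{distortion}
 D\gamma\asymp\rho_d\ \text{ on $C_0$},\qquad D(\gamma^{-1})\asymp\rho_d\ \text{ on $C$.}
\end{equation}
Let $v,w$ be unit vectors representing $r\in C_0$ and $t\in C$. We have $\det(\gamma v,w)=\det(v,\gamma^{-1}w)$. The point $\gamma.r\in J_e$ stays away from $t$, and $\gamma^{-1}.t\in I_{d_0}$ stays away from $r$. Therefore $\|\gamma v\|\asymp\|\gamma^{-1}w\|$. Applying this to two fixed points of $C_0$ shows that both norms are comparable to $\|\gamma\|$, which is \eqref{distortion}.

Choose points $r_d\in J_d$, $d\in E$, with $r_{\gamma.d}=\gamma.r_d$. Recall that $N<\alpha\le N+1$. For $d\in\mc B$ we have $\infty\in I_d$. Using (K2), let $\nu_d$ be the distribution of order at most $N$ supported at $r_d$ such that $K\nu_d$ and $h_d$ have the same $N$-jet at $\infty$.

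Let $d=\gamma.d_0$ and $t_d=\gamma^{-1}.\infty\in I_{d_0}$, and let $d'=d$ or $d'\to d$. Then $\gamma^{-1}\cdot\nu_{d'}$ is supported at $r_{\gamma^{-1}.d'}\notin\ol{I_{d_0}}$, and it matches the jet of $h_{\gamma^{-1}.d'}$ at $t_d$. Only finitely many edges $\gamma^{-1}.d'$ occur, and $\ol{I_{d_0}}$ is compact. By (K2),
\begin{equation}\label{bounded}
 \text{all $\gamma^{-1}\cdot\nu_{d'}$ lie in a bounded subset of one finite-dimensional space.}
\end{equation}

\emph{Step 3: Two estimates.} Suppose that $\infty\in C$. The function $\gamma^{-1}\cdot(h_d-K\nu_d)$ is bounded in $C^\alpha(\ol{I_{d_0}})$ by \eqref{bounded}, and its $N$-jet at $t_d$ vanishes. By \eqref{distortion}, the arc $\gamma^{-1}.C\ni t_d$ has length $O(\rho_d)$. So the function is $O(\rho_d^\alpha)$ on this arc. Applying $\gamma$, and using \eqref{distortion} and the unitarity of $\chi$, we get
\begin{equation}\label{est1}
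 |h_d-K\nu_d|\ll\rho_d^{\sigma+\alpha}\quad\text{on $C$.}
\end{equation}

Next consider the distribution
\[
 \Theta_d=\eta_d+\sum_{d'\to d}\nu_{d'}-\nu_d.
\]
The $N$-jet of $K\Theta_d$ at $\infty$ is that of
\[
 K\eta_d+\sum_{d'\to d}h_{d'}-h_d=\sum_{d'\to d}f_{d'}-f_d=0.
\]
By (K2), $\Theta_d$ annihilates the polynomials of degree at most $N$. By Step~1 and \eqref{bounded}, there are an integer $M>N$ and a compact arc $C_0\subset J_{d_0}$, depending only on $d_0$ and containing $r_{d_0}$, such that $|(\gamma^{-1}\cdot\Theta_d)(\psi)|\ll\|\psi\|_{C^M(C_0)}$. We may use the same $M$ for all $d_0$. Let $\varphi$ be a test function, and let $\varphi_1$ be $\varphi$ minus its Taylor polynomial of degree $N$ at $r_d$. Then
\[
 |\Theta_d(\varphi)|=|\Theta_d(\varphi_1)|\ll\big\|(\gamma')^s\,(\varphi_1\circ\gamma)\big\|_{C^M(C_0)}.
\]
On $C_0$ we have $\gamma'\asymp D\gamma\asymp\rho_d$, because $J_e$ is bounded. The pole $t_d$ of $\gamma$ stays away from $C_0$, so the derivatives of $\log\gamma'$ are bounded there. Hence all derivatives of $\gamma$ of positive order are $O(\rho_d)$, and all derivatives of $(\gamma')^s$ are $O(\rho_d^\sigma)$. On $\gamma.C_0$ we have
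\[
 |\varphi_1^{(k)}|\ll\rho_d^{\max\{N+1-k,\,0\}}\|\varphi\|_{C^M(\ol{J_e})}\qquad(0\le k\le M).
\]
In the chain rule, $\varphi_1^{(k)}$ is multiplied by $k$ derivatives of $\gamma$. Therefore
\begin{equation}\label{est2}
 |\Theta_d(\varphi)|\ll\rho_d^{\sigma+N+1}\|\varphi\|_{C^M(\ol{J_e})}\le\rho_d^{\sigma+\alpha}\|\varphi\|_{C^M(\ol{J_e})}.
\end{equation}

\emph{Step 4: Passing to the limit.} Let $\mu^{(n)}=\sum_{d\in E_n(e)}(\lambda_d+\nu_d)$. Then
\[
 \mu^{(n+1)}-\mu^{(n)}=\sum_{d\in E_n(e)}\Theta_d.
\]
By \eqref{summable} and \eqref{est2}, the $\mu^{(n)}$ converge to a distribution $\mu_e$ supported in $\ol{J_e}$. Iterating (PF1) gives
\[
 f_e-K\mu^{(n)}=\sum_{d\in E_n(e)}(h_d-K\nu_d)\quad\text{on $I_e$.}
\]
By \eqref{summable} and \eqref{est1}, this tends to $0$ on every compact subarc. Hence $f_e=K\mu_e$.
\end{proof}

\begin{prop}\label{backward}
Let $\alpha>\max\{0,\delta-\sigma,-2\sigma\}$, let $f\in\FE_s^{\alpha,j}$, and let $(\mu_e)$ be as in Proposition~\ref{reconstruct}. Then $\mu=\mu_e+\mu_{\bar e}$ does not depend on $e$, belongs to $\mc D_s^j$, and satisfies $f(\mu)=f$.
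\end{prop}

\begin{proof}
Let $e_1,\ldots,e_m$ be the sides of a tile, oriented towards the tile. By \eqref{additive}, $\mu_{e_k}+\mu_{\bar e_k}=\sum_l\mu_{e_l}$ for each $k$. Any two edges are connected by a finite chain of tiles, so $\mu$ does not depend on $e$. Hence $\mu$ is invariant, and it agrees with $\mu_e$ on $J_e$.

Let $r\in\Omega$, and join $r$ by a geodesic ray to a point in front of $e$. If $d\in E_n(e)$ and $r\in\ol{J_d}$, then the closure of $d$ meets the closed ray. By (T1) this does not happen for large $n$. Since $\mu_e=\sum_{d\in E_n(e)}\mu_d$, we conclude that $\supp\mu_e\subseteq\Lambda$.

Now move a cuspidal endpoint of $e$ to $\infty$, say with $J_e=(-\infty,r_0)$. With $\theta$ as in Lemma~\ref{cusp}(ii), we have $\mu_e=\mu^\theta+\nu+\omega_e$, where $\nu$ has compact support in $\R$ and $\omega_e$ is supported at $\infty$. By that lemma and (K3),
\[
 f_e(t)=q(t)+a\,k_s(t)+t^{-2s}\Phi(1/t)\qquad(t\to+\infty),
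\]
with the polynomial $q=K\omega_e$ and a function $\Phi$ which is smooth up to $0$. On the other hand $f_e(t)=t^{-2s}(ct+\Psi(1/t))$ with $\Psi$ of class $C^\alpha$, and $c=0$ if $j=0$. We expand $\Phi$ and $\Psi$ at $0$. The remainders contribute $O(t^{-2\sigma-\alpha})$, which tends to $0$ since $\alpha>-2\sigma$.

Let $s\neq\frac12$. Then $q(t)$ differs by $o(1)$ from a finite linear combination of the powers $t^{1-2s-k}$, $k\in\N_0$. None of these exponents lies in $\N_0$. A finite combination of distinct complex powers of $t$ tends to $0$ only if all its terms with exponent of nonnegative real part vanish. Hence $q=0$, and then $a=(2s-1)c$. If $s=\frac12$, then $j=0$ and $q(t)-a\log t\to0$, so $q=0$ and $a=0$.

In all cases $\omega_e=0$ by (K1), and $a=0$ if $j=0$. Thus the germ of $\mu_e$ at each cuspidal endpoint is the one-sided germ of $\mu$. Adding the germs for $e$ and $\bar e$ shows that the defect of $\mu$ vanishes there. By (T2) this covers all cuspidal points. Hence $\mu\in\mc D_s^j$, and the $\mu_e$ are the distributions used to define $f(\mu)$.
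\end{proof}

This proves Theorem~\ref{fine}.

\begin{proof}[Proof of Theorem~\ref{main}]
The isomorphisms are given by Theorem~\ref{fine} and Proposition~\ref{distr}; explicitly, $f$ is mapped to $P(\mu_e+\mu_{\bar e})$. The regularity statements and the independence of $\alpha$ follow from Proposition~\ref{forward}. In particular $\FE_s^{\alpha,0}=\FE_s^{\alpha+1,0}$. This space is complete for both H\"older norms, so the norms are equivalent. By the Arzel\`a--Ascoli theorem its unit ball is compact, and hence its dimension is finite. Admitting poles adds only finitely many dimensions.
\end{proof}

\section{Eigenfunctions of lower regularity}\label{sec_rough}

We now show that the bound on $\alpha$ in Theorem~\ref{main} cannot be lowered. We leave open what happens at $\alpha=\delta-\sigma$.

\begin{thm}\label{sharp}
If $s\in\C$ and $0<\alpha<\delta-\sigma$, then $\FE_s^{\alpha,0}$ has infinite dimension.
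\end{thm}

\begin{proof}
We use the disc model with center $o=i$. For $R>0$ let $\Lambda_R$ be the compact set of all $r\in P^1(\R)$ such that the geodesic ray $[o,r)$ stays within distance $R$ of $\Gamma.o$. It contains no cuspidal or ordinary point. By the theorem of Bishop and Jones \cite{BJ}, in the form given in \cite{Stratmann}, the uniformly radial limit set $\bigcup_R\Lambda_R$ has Hausdorff dimension $\delta$.

Fix $\beta$ with $\max\{0,\sigma+\alpha\}<\beta<\delta$. For some $R$, Frostman's lemma \cite[Theorem~8.8]{Mattila} gives a probability measure $m_0$ with support $S\subseteq\Lambda_R$ such that $m_0(A)\ll(\diam A)^\beta$ for all Borel sets $A$. By (T3), the geodesic between two points of $S$ crosses some edge $e_*$. Restrict $m_0$ to $J_{e_*}$ and to $I_{e_*}$, normalize both parts to mass $1$, and let $m$ be the first minus the second. Then $m$ has total mass $0$, and $m(J_{e_*})=1$. Since $\mc C\cup\Omega$ is dense, we can choose a nondegenerate compact arc $U\subset I_{e_*}\setminus S$. For a smooth $V$-valued function $\psi$ supported in $U$, define
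\begin{equation}\label{series}
 c_e=\sum_{\gamma\in\Gamma}m(\gamma^{-1}.J_e)\;\gamma\cdot\psi\qquad(e\in E).
\end{equation}

We show that this series converges in $C^\alpha(P^1(\R))$. Fix $e$, and consider $\gamma$ with $m(\gamma^{-1}.J_e)\ne0$. Let $J$ be one of the two arcs cut out by $\gamma^{-1}.e$, chosen so that $o$ is not in the open half plane over $J$. Then $|m(J)|=|m(\gamma^{-1}.J_e)|$. For $r\in S\cap J$, the ray $[o,r)$ meets $\gamma^{-1}.e$ at a point within distance $R$ of $\Gamma.o$. Both ends of $e$ leave every compact subset of $\Gamma\backslash\h$, so this point is within bounded distance of $\gamma^{-1}.o$. Thus $S\cap J$ has diameter $O(\rho(\gamma))$, which gives
\[
 |m(\gamma^{-1}.J_e)|\ll\rho(\gamma)^\beta.
\]
Moreover, $\gamma^{-1}.o$ has Euclidean distance $O(\rho(\gamma))$ from $S$. After discarding finitely many $\gamma$, the points $\gamma^{-1}.o$ therefore stay away from $U$. This has two consequences.

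First, $D\gamma$ is the Poisson kernel at $\gamma^{-1}.o$. So $D\gamma\asymp\rho(\gamma)$ on $U$, and the derivatives of $\log D\gamma$ are bounded there. Hence $\|\gamma\cdot\psi\|_{C^k}\ll\rho(\gamma)^{-\sigma-k}\|\psi\|_{C^k}$ for $k\in\N_0$, and by interpolation $\|\gamma\cdot\psi\|_{C^\alpha}\ll_\psi\rho(\gamma)^{-\sigma-\alpha}$.

Second, if $t\in\gamma.U$, then the ray from $\gamma^{-1}.o$ to $\gamma^{-1}.t$ passes within bounded distance of $o$. So $\gamma.o$ is within bounded distance of $[o,t)$. For each $n\in\N_0$, the supports $\gamma.U$ of the terms with $n\le\dist(o,\gamma.o)<n+1$ therefore have uniformly bounded overlap. The sum of these terms has $C^\alpha$-norm $O(\exp(-n(\beta-\sigma-\alpha)))$, which proves convergence.

The family $(c_e)$ is equivariant. By (T3) we have $m(\gamma^{-1}.J_e)=\sum_{d\to e}m(\gamma^{-1}.J_d)$, and so $c_e=\sum_{d\to e}c_d$. Thus $(c_e|_{I_e})\in\FE_s^{\alpha,0}$.

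Finally, choose an interior point $t_*$ of $U$, $t_*\ne\infty$, with trivial stabilizer, and choose $v\in V\setminus\{0\}$. Let $\psi$ run through a uniformly bounded sequence with $\psi(t_*)=v$ and with supports shrinking to $t_*$. The estimates above with $k=0$ allow us to apply dominated convergence in \eqref{series}. We get $c_{e_*}(t_*)\to v$, and $c_{e_*}(t)\to0$ for all $t\notin\Gamma.t_*$. In a finite-dimensional space of continuous functions, convergence to $0$ on a dense set implies uniform convergence to $0$. Hence $\FE_s^{\alpha,0}$ has infinite dimension.
\end{proof}

Since $c_{\bar e}=-c_e$, these eigenfunctions even satisfy the gluing condition \eqref{glue} in the class $C^\alpha$.

\begin{remark}\label{othersharp}
Suppose that $\chi$ is trivial, that $\Gamma$ has a cusp at $\infty$, and that $\sigma<0$ and $2s\notin-\N_0$. The functional $\omega_\infty(\varphi)=\lim_{r\to\infty}|r|^{2s}\varphi(r)$ is invariant under the stabilizer of $\infty$. Put $\omega_{\gamma.\infty}=\gamma\omega_\infty$, and $\omega_\xi=0$ for $\xi\notin\Gamma.\infty$. If $J_e$ runs from $\xi_-$ to $\xi_+$ in the positive direction, let $\mu_e=\omega_{\xi_+}-\omega_{\xi_-}$. By (T3), the sum in \eqref{additive} telescopes, so $(K\mu_e)$ is a $1$-eigenfunction. At an endpoint in $\Gamma.\infty$ it has a singularity $|w|^{-2s}$ in a local coordinate $w$. It therefore lies in $\FE_s^{\alpha,0}$ for $0<\alpha<-2\sigma$, but it is not smooth up to the boundary and hence is not a period function.
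\end{remark}

\textbf{The groups $\Gamma_0(p)$.}
The image of the Farey tessellation under $z\mapsto z/p$ is an ideal tessellation for $\Gamma_0(p)$. For $\Sigma$ we may take the geodesics $\frac kp+i\R^+$, $0\le k\le p-1$, facing right, together with $i\R^+$ facing left. This is the cross section of \cite{Pohl_p}, and for trivial $\chi$ the operator $\mc L_s$ is the transfer operator studied there. The period functions of \cite{Pohl_p} are its real-analytic $1$-eigenfunctions for which the functions \eqref{glue} extend smoothly to $P^1(\R)$. Let $0<\Rea s<1$. By Theorem~\ref{main}, every $1$-eigenfunction which is H\"older continuous up to the boundary with an exponent larger than $1-\Rea s$ has these properties and comes from a Maass cusp form. By Theorem~\ref{sharp}, this fails for every smaller exponent.

\end{document}
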